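\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{set}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\cU{{\mathcal U}}
\def\fg{{\mathfrak g}}
\def\fs{{\mathfrak s}}
\def\f{\varphi}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{On $\P^1$-bundles with a second bundle structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
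We classify the $\P^1$-bundles over projective manifolds of Picard number
one that have a second structure of fiber bundle with reductive structure
group, with no assumption on the fiber or on its dimension. Apart from
products, they correspond to the end nodes of connected Dynkin diagrams;
this fails without reductivity. We deduce that, on any projective manifold,
a $\P^1$-bundle structure and a rational homogeneous bundle structure are
factors of a single rational homogeneous bundle. We also characterize all
rational homogeneous manifolds of Picard number one by means of families of
rational curves that need not be complete.
\end{abstract}

\maketitle

\section{Introduction}

A projective manifold rarely has two different structures of fiber bundle,
and one expects this property to come close to characterizing products and
flag varieties. For $\P^1$-bundles, Mu\~noz, Occhetta and Sol\'a Conde
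proved in \cite[Thm.~6.5]{MOS1} that, over a Fano manifold with $b_2=b_4=1$,
the projectivization of an indecomposable rank two bundle has a second
$\P^1$-bundle structure in exactly five cases. These are given by the
complete flag manifolds of types $A_2$, $B_2$ and $G_2$. Watanabe \cite{W}
removed the hypothesis on $b_4$, and the result was extended in
\cite{OSWW,OSW} to a characterization of all complete flag manifolds.

When the fibers of the second fibration $\f$ have higher dimension, the
results in the literature are of two kinds. If they are projective spaces,
there is a classification under a uniformity hypothesis (Occhetta, Romano
and Sol\'a Conde, \cite{ORS}). Rampazzo and Zhang \cite{RZ} dispense with
uniformity for roofs, whose two fibrations have the same relative dimension.
Alternatively, one regards $\f$ as the evaluation of a family of rational
curves, and assumes that the family is \emph{complete}, that is, a whole
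component of the space of rational curves. The target of $\f$ is then
rational homogeneous. This was shown by Occhetta, Sol\'a Conde and
Wi\'sniewski when the fibers of $\f$ are rational homogeneous
(\cite[Thm.~1.1]{OSW}), and it is stated for arbitrary smooth fibers in a
recent preprint of Jiang and Li (\cite[Thm.~35.2]{JL}). Completeness leaves
out the homogeneous families attached to short roots, and a treatment of
non complete families was proposed in the introduction of \cite{OSW}.

Here we assume neither uniformity nor completeness. Our main result,
Theorem \ref{thm:main}, says that a nontrivial $\P^1$-bundle over a manifold
of Picard number one has a second bundle structure with reductive structure
group if and only if it is the flag variety determined by an end node of a
connected Dynkin diagram and its neighbour. The fiber is allowed to be any
projective manifold. Besides projective spaces, the fibers that occur are
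quadrics, certain Grassmannians and spinor varieties, a Lagrangian
Grassmannian, the Cayley plane and the Freudenthal variety.

The paper is organized as follows. In Section \ref{sec:tags} we show that
the fiber is rational homogeneous, and attach to every curve of the family
a dominant coweight, its \emph{tag}, as in \cite{OSW}. For a non complete
family the tag might be large, and might jump. Section \ref{sec:bound}
bounds it, by adapting to homogeneous bundles an argument that Rampazzo and
Zhang devised for roofs (\cite[Lemma 2.4]{RZ}). The bound prevents jumps
unless the fiber is a projective space. That case is treated in Section
\ref{sec:proj}, with a strategy also borrowed from \cite{RZ}. The
classification is completed in Section \ref{sec:main}. We do not use any
statement of the preprints \cite{JL,RZ} without proving it.

Section \ref{sec:app} removes the hypothesis on the Picard number. We prove
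that on any projective manifold a $\P^1$-bundle structure and a rational
homogeneous bundle structure fit into one rational homogeneous bundle
(Theorem \ref{thm:amalgam}). This gives \cite[Thm.~1.1]{OSW} without
completeness, and a strengthening of the main theorem of \cite{OSWW}.

Theorem \ref{thm:main} does not hold for arbitrary structure groups
(Example \ref{ex:F4}), and we do not classify arbitrary smooth second
fibrations; see Remark \ref{rem:open}.

\subsection{Setup}
We work over $\C$, and manifolds are connected and projective. A
\emph{$\P^1$-bundle} (resp.\ a \emph{rational homogeneous bundle}) is a
smooth morphism whose fibers are isomorphic to $\P^1$ (resp.\ are rational
homogeneous). A \emph{reductive bundle} is a morphism
$\cP\times^GF\to Y$, where $G$ is a connected reductive group, $\cP$ is a
principal $G$-bundle, and $F$ is any manifold with an action of $G$. Over a
simply connected base, every rational homogeneous bundle is reductive
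(cf.\ \cite[Sect.~2]{OSW}). We write $\mathbf P(V)$ for the space of lines
in $V$.

Let $G$ be an adjoint semisimple group with Dynkin diagram $\cD$, numbered
as in \cite{B}. We denote by $\alpha_i$, $\omega_i$ and $\omega_i^\vee$ the
simple roots, fundamental weights and fundamental coweights, and by $B$ the
Borel subgroup of the negative roots. A set $J$ of nodes defines a parabolic
subgroup $P_J\supset B$ and a manifold $\cD(J)=G/P_J$ of Picard number
$|J|$. The weights of its tangent space at the base point are the positive
roots involving some $\alpha_j$, $j\in J$. Its contractions are the
projections onto $\cD(J')$, $J'\subset J$.

\begin{set}\label{setup}
$Z$ is a manifold, $\pi:Z\to X$ is a $\P^1$-bundle, and
$\f:Z=\cP\times^GF\to Y$ is a reductive bundle over a manifold of Picard
number one. We assume that $\f$ does not contract the fibers $f$ of $\pi$.
\end{set}

Since $Y$ is uniruled, it is Fano, hence simply connected. Let $K_\pi$ and
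$K_\f$ be the relative canonical classes. Let $H'$ be the pull-back of the
rational ample class on $Y$ normalized by $H'\cdot f=1$, and set
$H:=K_\pi+2H'$. The class $H$ comes from $X$ and $\pi_*K_\pi^2=0$, so
\begin{equation}\label{eq:H}
\pi_*(H'^2)=H.
\end{equation}
Thus a multiple of $H$ is represented by the divisors of curves meeting a
linear section of $Y$ of codimension two, and these have no base points.
Moreover, a curve $C\subset X$ has $H\cdot C=0$ if and only if
$\f(\pi^{-1}(C))$ is a curve. Therefore $H$ is ample on $X$ exactly when
every curve in $Y$ is the image of at most finitely many fibers of $\pi$.
We then say that the family is \emph{effective}.

We will use the following three results.

\begin{theorem}[\cite{OSWW}, {\cite[Thm.~A.1]{OSW}}]\label{thm:FT}
A manifold of Picard number $k$ with $k$ structures of $\P^1$-bundle, whose
fibers have linearly independent numerical classes, is a complete flag
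manifold.
\end{theorem}

\begin{theorem}[{\cite[Thms.~2.2, 2.3]{Ka2}}]\label{thm:quot}
Let $\pi:Z\to X$ be a $\P^1$-bundle, and let $\f:Z\to Y$ be a smooth
morphism of manifolds, with connected fibers, that does not contract the
fibers $f$ of $\pi$. Then there is a smooth morphism $Y\to M$ onto a
manifold, whose fibers are the classes of points connected by chains of
curves $\f(f)$.
\end{theorem}

The nefness of $\f^*T_Y$ on $f$, required in \cite{Ka2}, holds because this
bundle is a quotient of $T_Z$. The fibers of $Y\to M$ have Picard number one
by \cite[IV.3.13.3]{Ko}, and $Z\to M$ factors through $\pi$.

\begin{theorem}[\cite{MOS2}]\label{thm:nest}
Let $\cD$ be connected of classical type, and let $i\neq j$ be two nodes.
If $\cD(i,j)\to\cD(j)$ has a section, then $(\cD,j,i)$ is isomorphic to
$(A_{2m-1},1,2m-1)$, to $(B_3,1,3)$, or to $(D_n,n,n-1)$ with $n\geq 4$.
\end{theorem}

\section{Minimal sections and tags}\label{sec:tags}

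In this section we study the restriction of $\cP$ to the fibers of $\pi$.

\begin{definition}
Let $Z=\cP/P_J$, with $G$ adjoint semisimple, and let $f\subset Z$ be a
smooth rational curve. A dominant coweight
$\lambda=\sum\lambda_i\omega_i^\vee$ is the \emph{tag} of $f$ if the
$P_J$-bundle $\cP\to Z$ reduces over $f$ to the maximal torus, in such a way
that every root $\beta$ gives the line bundle
$\cO_f(-\langle\beta,\lambda\rangle)$.
\end{definition}

\begin{proposition}\label{prop:tag}
Let $Z$ be as in Setup \ref{setup}, and assume that the family is effective.
Then $G$ acts transitively on $F$. Replacing $G$ by its image in the
automorphism group, and writing $F=\cD(J)$, every fiber of $\pi$ has a tag
$\lambda$, and $\lambda_j\geq1$ for all $j\in J$.
\end{proposition}

\begin{proof}
The class $H_{|F}$ is ample, since $\pi$ is finite on $F$. A multiple of it
gives a nondegenerate equivariant embedding $F\subset\mathbf P(V)$.

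Fix a fiber $f$ of $\pi$. By Grothendieck's theorem \cite{G}, the pull-back
of $\cP$ to $f$ is induced by a cocharacter $\gamma$ of $G$. We write the
weight decompositions of $\gamma$ as $V=\bigoplus V_c$ and
$\fg=\bigoplus\fg_c$, so that
$$
W:=f\times_YZ\subset\mathbf P\Big(\bigoplus_c V_c\otimes\cO_f(c)\Big).
$$
Let $c_0$ be the largest weight of $V$. The set
$\Lambda=F\cap\mathbf P(V_{c_0})$ is nonempty, because it contains a limit
under $\gamma$ of the general point of $F$.

On $W$, the class $H$ is a positive multiple of the tautological class plus
a multiple of a fiber. Hence the sections of $W\to f$ of least $H$-degree
are precisely the constant sections through the points of $\Lambda$. Since
$H$ is nef and $H\cdot f=0$, this least degree is zero, and $f$ is itself
the constant section through some $z\in\Lambda$.

The set $\Lambda$ is finite. Indeed, if it contained a curve $\Gamma$, the
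image of $f\times\Gamma$ in $Z$ would be a surface made of fibers of $\pi$,
all with image $\f(f)$, contradicting effectiveness. The parabolic subgroup
with Lie algebra $\fg_{\geq0}$ preserves $V_{c_0}$, hence it fixes $z$.
Moreover, $z$ is an isolated fixed point of $\gamma$, and so of a maximal
torus containing $\gamma$.

Every point of $Z$ lies on a fiber of $\pi$. Therefore every $G$-orbit in
$F$ is closed, and contains one of the finitely many isolated fixed points
of a given maximal torus. As $F$ is irreducible, it is a single orbit.

Finally, after conjugation we may assume that $z$ is the base point, that
$\gamma$ lies in the maximal torus, and that $\fg_{\geq 0}$ contains the Lie
algebra of $B$. This gives the tag. For $j\in J$ the root space of
$\alpha_j$ does not fix $z$, so it is not contained in $\fg_{\geq0}$, that
is, $\lambda_j\geq1$.
\end{proof}

If $X$ has Picard number one, the family is effective unless $Y$ is a curve.
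We dispose of this case now.

\begin{lemma}\label{lem:product}
Let $Z$ be as in Setup \ref{setup}, with $\dim Y=1$. Then
$Z\cong X\times\P^1$. If moreover $F=\cD(j)$, with $G$ simple adjoint, then
every fiber of $\pi$ has tag zero.
\end{lemma}

\begin{proof}
We have $Y=\P^1$, and $H=0$ by \eqref{eq:H}. The ramification divisor of the
finite map $(\pi,\f):Z\to X\times Y$ has class $K_\pi-\f^*K_Y$, which is
proportional to $H'$. It is therefore a union of fibers of $\f$. But $\pi$
is generically \'etale on each such fiber, so the divisor is empty. Hence
$\f_{|f}$ is an isomorphism for every $f$, and so is $(\pi,\f)$.

In the second assertion, every section of $\f$ has nef normal bundle. If the
cocharacter defining $\cP$ were nontrivial, the section through an extremal
fixed point would have a normal bundle of negative degree. Thus $\cP$ is
trivial, and the curves $f$, which satisfy $K_\f\cdot f=0$, are constant
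sections.
\end{proof}

The next lemma makes no assumption on the Picard number of $Y$.

\begin{lemma}\label{lem:reduction}
Let $\pi:Z\to X$ be a $\P^1$-bundle, and let $\f:Z=\cP/P_j\to Y$, with $G$
simple adjoint. Assume that, up to automorphisms of $\cD$ fixing $j$, all
the fibers of $\pi$ have the same tag
$\lambda_j\omega_j^\vee+\lambda_i\omega_i^\vee$, where $i\neq j$ and
$\lambda_i,\lambda_j>0$. Then $\cD(i,j)\to\cD(j)$ has a section.

If $(\cD,j,i)$ is $(A_r,1,r)$ or $(D_4,4,3)$, then $\cP$ reduces to
$G'=\mathrm{PSp}_{r+1}$ (and $r$ is odd) or to $G'=\mathrm{SO}_7$,
respectively. In both cases $G'$ is transitive on $\cD(j)$.
\end{lemma}

\begin{proof}
The pull-back $\mathfrak a$ to $Z$ of the adjoint bundle of $\cP$ has the
same splitting type on all the fibers of $\pi$. By Grauert's theorem, the
image of $\pi^*\pi_*\mathfrak a\to\mathfrak a$ is a subbundle, which
restricts on each $f$ to the sum of the summands of nonnegative degree. Its
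fiber at $z$ is a parabolic subalgebra contained in the isotropy algebra of
$z$. The conjugacy class of this subalgebra is locally constant, so we may
assume that it is of type $\{i,j\}$ everywhere. We obtain a section of
$\cP/P_{\{i,j\}}\to Z$, and the first assertion follows.

In the two special cases, a section of $\cD(i,j)\to\cD(j)$ is a nowhere
vanishing section, up to scalars, of some twist $\cE(t)$. Here
$\cE=\Omega_{\P^r}(2)$ in the first case. In the second,
$\cE=\cS^\vee$ is the dual of the rank four tautological bundle on the
sixfold $D_4(4)$. There are no sections for $t<0$. For $t>0$ the bundle is
ample, of rank at most the dimension of the base, so all its sections have
zeroes. Hence $t=0$.

The nowhere vanishing sections of $\cE$ are the nondegenerate skew forms on
$\C^{r+1}$, respectively the non isotropic vectors of $\C^8$. Their classes
form the open orbit $G/G'\subset\mathbf P(H^0(\cE))$. Taking direct images in
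local trivializations of $\cP$, we get a section of $\cP/G'\to Y$. The group
$G'$ is transitive because $A_{2m-1}(1)=C_m(1)$ and $D_4(4)=B_3(3)$.
\end{proof}

\section{A bound on the tag}\label{sec:bound}

In this section and the next one we work under the following hypotheses.

\begin{set}\label{setup2}
$Z$ is as in Setup \ref{setup}, $X$ has Picard number one, and
$m:=\dim Y\geq2$. By Proposition \ref{prop:tag} we may assume that $G$ is
simple adjoint and $F=\cD(j)$. We denote by $r$ and $i_F$ the dimension and
the index of $F$, and set
$$
d:=K_\f\cdot f,\qquad e:=K_\pi\cdot\ell=H\cdot\ell\geq1,
$$
where $\ell$ is a line in a fiber of $\f$.
\end{set}

Intersecting with $f$ and $\ell$ we find
\begin{equation}\label{eq:K}
-K_\pi=2H'-H,\qquad -K_\f=\frac{i_F}{e}H-dH',\qquad -\f^*K_Y=(d+2)H'.
\end{equation}
The positive roots $\beta$ involving $\alpha_j$ add up to $i_F\omega_j$.
Hence, if $f$ has tag $\lambda$,
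\begin{equation}\label{eq:d}
(T_\f)_{|f}\cong\bigoplus_\beta\cO(-\langle\beta,\lambda\rangle),\qquad
d=i_F\langle\omega_j,\lambda\rangle\geq r .
\end{equation}

We begin with a standard application of chains of fibers (cf.\ \cite{W},
\cite[Lemma 2.2]{RZ}).

\begin{lemma}\label{lem:cohom}
Let $Z$ be as in Setup \ref{setup2}. Then $Z$, $X$ and $Y$ have no rational
cohomology in odd degree, and $H^4(Y,\Q)=\Q H'^2$.
\end{lemma}

\begin{proof}
Let $g_0:Z_0\to Z$ be the inclusion of a point. Define $Z_{k+1}$ alternately
as $Z_k\times_XZ$ and $Z_k\times_YZ$, and let $g_{k+1}$ be the second
projection. The images of the $g_k$ form an increasing sequence of
irreducible closed sets. Their union is $Z$, by Theorem \ref{thm:quot},
because $Y$ has Picard number one. So some $g_k$ is surjective, and $g_k^*$
is injective. Since $Z_k$ is a tower of rational homogeneous bundles, it has
no odd cohomology. The same then holds for $Z$, $X$ and $Y$.

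Let $\beta\in H^4(Y,\Q)$. Since $H^2(X,\Q)=\Q H$, by \eqref{eq:H} we may
subtract a multiple of $H'^2$ and assume that $\pi_*\f^*\beta=0$. Then
$\f^*\beta$ comes from both $X$ and $Y$. Consequently $g_{k+1}^*\f^*\beta$
is the pull-back of $g_k^*\f^*\beta$ for every $k$. All these classes
vanish, and so $\beta=0$.
\end{proof}

In particular the topological Euler characteristics, denoted by $\chi$, are
positive.

\begin{lemma}\label{lem:chern}
Let $Z$ be as in Setup \ref{setup2}. Then
\begin{equation}\label{eq:chern}
\Big(2-\frac{ed}{i_F}\Big)\frac{H'\cdot c_{m-1}(Y)}{\chi(Y)}
=1+\frac{H_{|F}\cdot c_{r-1}(F)}{\chi(F)} .
\end{equation}
In particular $ed\neq 2i_F$.
\end{lemma}

\begin{proof}
Consider the class of curves
$$
\Gamma:=\frac{c_{m+r-1}(Z)}{\chi(Z)}
=\frac{c_r(T_\f)\,c_{m-1}(Y)+c_{r-1}(T_\f)\,c_m(Y)}{\chi(F)\chi(Y)} .
$$
The class $\f_*(c_1(T_\f)c_r(T_\f))$ vanishes, since it comes from
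$H^2(BG,\Q)=0$. Therefore
$$
H'\cdot\Gamma=\frac{H'\cdot c_{m-1}(Y)}{\chi(Y)},\qquad
-K_\f\cdot\Gamma=\frac{c_1(F)\,c_{r-1}(F)}{\chi(F)} .
$$
The same computation for $\pi$ gives $-K_\pi\cdot\Gamma=1$. By \eqref{eq:K},
$$
\Big(2-\frac{ed}{i_F}\Big)H'=-K_\pi-\frac{e}{i_F}K_\f,
$$
and \eqref{eq:chern} follows by intersecting with $\Gamma$. Its right hand
side is positive, because $T_F$ is globally generated.
\end{proof}

The following inequality plays the role of the positivity of the determinant
of a Cartan matrix. Its proof, like the previous one, follows the method of
\cite[Lemma 2.4]{RZ}.

\begin{proposition}\label{prop:bound}
Let $Z$ be as in Setup \ref{setup2}. Then $ed<2i_F$. Equivalently, the tag of
every fiber of $\pi$ satisfies $e\langle\omega_j,\lambda\rangle<2$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:chern} it suffices to prove that $ed\leq2i_F$. We use
cohomology with complex coefficients, graded by half the degree.

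The rings $R=H^*(BG)\subset S=H^*(BP_j)$ are polynomial, and $S$ is finite
and free over $R$. We have $R_1=0$, and $S_1$ maps isomorphically onto
$\C K_\f$. By the Leray--Hirsch theorem, $H^*(Z)=H^*(Y)\otimes_RS$. Choose a
surjection $R[u]\to H^*(Y)$, where $u$ is a finite set of homogeneous
variables, exactly one of which has degree one. The induced surjection
$S[u]\to H^*(Z)$ is bijective in degree one. Its kernel is generated by a
finite set $\Sigma_\f$ of homogeneous elements of $R[u]$. In the same way
$\pi$ gives a presentation $S'[u']\to H^*(Z)$, with kernel generated by a
set $\Sigma_\pi\subset R'[u']$.

In any graded polynomial presentation of $H^*(Z)$ we may take as variables
lifts of a fixed minimal system of generators, together with elements of the
kernel. We now add to $u$ and $u'$ suitable variables of degree at least two
that map to zero, and include them in $\Sigma_\f$ and $\Sigma_\pi$. The two
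presentations then become isomorphic, and we identify them.

We have obtained an affine space $\mathbb A$, with an action of $\C^*$ with
positive weights, whose functions of degree one are the elements of
$H^2(Z,\C)$. The subrings $R[u]$ and $R'[u']$ define two finite flat
equivariant morphisms $\theta_\f$ and $\theta_\pi$ from $\mathbb A$. The
elements of $\Sigma_\f$ are constant on the fibers of $\theta_\f$, those of
$\Sigma_\pi$ are constant on the fibers of $\theta_\pi$, and both sets
generate the same ideal. For $\varepsilon>0$ and $D\in H^2(Z,\C)$ set
$$
\Omega_\varepsilon:=\{w\in\mathbb A:\ |g(w)|\leq\varepsilon
\text{ for all }g\in\Sigma_\f\cup\Sigma_\pi\},\qquad
\|D\|_\varepsilon:=\max_{\Omega_\varepsilon}|D| .
$$
Since $H^*(Z)$ is finite dimensional, the $\Omega_\varepsilon$ are compact
neighbourhoods of the origin that shrink to it as $\varepsilon\to0$. In
particular $\|\cdot\|_\varepsilon$ is a norm.

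Let $w\in\Omega_\varepsilon$, and let $\theta_\f(w')=\theta_\f(w)$. As
$\theta_\f$ is proper and the origin is alone in its fiber, $w'$ tends
uniformly to the origin when $\varepsilon\to0$. Write each
$g\in\Sigma_\f\cup\Sigma_\pi$ as $\sum b_kg_k$, with $g_k\in\Sigma_\f$. Then
$$
g(w')-g(w)=\sum_k\big(b_k(w')-b_k(w)\big)g_k(w)=o(\varepsilon).
$$
The same holds for $\theta_\pi$. Hence there is
$\delta=\delta(\varepsilon)\geq 0$, tending to zero with $\varepsilon$, such
that every fiber of $\theta_\f$ or $\theta_\pi$ meeting $\Omega_\varepsilon$
is contained in $\Omega_{(1+\delta)\varepsilon}$. The action of
$(1+\delta)^{-1}\in\C^*$ maps this set into $\Omega_\varepsilon$. Thus
$|D|\leq(1+\delta)\|D\|_\varepsilon$ on all those fibers.

Now we average over the fibers, counting multiplicities. On a fiber of
$\theta_\f$ the function $H'$ is constant, and $K_\f$ has average zero,
since its trace belongs to $R_1=0$. By \eqref{eq:K} the average of $H$ is
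$(ed/i_F)H'$. Similarly, the average of $H'$ on a fiber of $\theta_\pi$ is
$H/2$. We conclude that
$$
\frac{ed}{i_F}\|H'\|_\varepsilon\leq(1+\delta)\|H\|_\varepsilon
\leq2(1+\delta)^2\|H'\|_\varepsilon ,
$$
and it remains to divide by $\|H'\|_\varepsilon$ and let $\varepsilon\to0$.
\end{proof}

\section{Projective spaces as fibers}\label{sec:proj}

When $F$ is a projective space, Proposition \ref{prop:bound} leaves many
possible tags. We discard them by identifying $Y$ through its minimal
rational curves, as is done for roofs in \cite[Sect.~2.6]{RZ}.

\begin{proposition}\label{prop:proj}
Let $Z$ be as in Setup \ref{setup2}, with $F\cong\P^r$ and $r\geq2$. Then
the splitting type of $T_\f^\vee$ is the same on all the fibers of $\pi$,
and it is $(1,\dots,1)$, $(2,\dots,2)$ or $(1,\dots,1,2)$.
\end{proposition}

\begin{proof}
We may take $G=\mathrm{PGL}_{r+1}$ and $j=1$. By \eqref{eq:d} the splitting
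type on $f$ is $(a_1,\dots,a_r)$, with
$a_k=\lambda_1+\dots+\lambda_k\geq1$. Moreover $d=\sum a_k$, and
$ed\leq2r+1$. If $e\geq2$, then $d=r$ and we are done, so let $e=1$. Then
$Z=\mathbf P(V)$ for a vector bundle $V$ on $Y$, with tautological subbundle
$T_\pi$, and
\begin{equation}\label{eq:V}
(\f^*V)_{|f}\cong\cO(2)\oplus\bigoplus_k\cO(2-a_k),\qquad
c_1(V)=(2r+2-d)H' .
\end{equation}

Assume first that $a_1\geq2$ for every $f$. The splitting type is then
either always $(2,\dots,2)$, or always $(2,\dots,2,3)$. In the second case
Lemma \ref{lem:reduction} shows that $V$ is isomorphic to a twist of
$V^\vee$. This is incompatible with its splitting type $(2,0,\dots,0,-1)$.

From now on we assume that $a_1=1$ for some fiber $f_0$. It is enough to
show that $d\leq r+1$.

\medskip\noindent\emph{Step 1: $\ch_2(Y)=\frac{d+2}{2}H'^2$.}
The subbundle $\cO(2)\oplus\cO(1)$ of $(\f^*V)_{|f_0}$ gives a morphism
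$\mathbb F_1\to Z$. It sends the rulings to lines in fibers of $\f$, and the
negative section onto $f_0$. Its composition with $\pi$ therefore factors
through a morphism $\P^2\to X$, which pulls $H$ back to the class of a line.

On the threefold $T:=\P^2\times_XZ$ we have $H^3=0$, and
$H'H^2=H'^2H=1$ by \eqref{eq:H}. Moreover $H'^2-HH'=cH^2$ for some
$c\in\Q$, because the left hand side has direct image zero. Pulling back to
$\mathbb F_1$, where $H'^2=0$ and $HH'=H^2=1$, we get $c=-1$. Hence
$H'^3=0$ on $T$, that is, the image of $T$ in $Y$ has dimension at most two.

By Lemma \ref{lem:cohom} and \eqref{eq:V} we may write
$\ch_2(Y)=\gamma H'^2$ and
$$
\ch(V)\exp(-2H')=(r+1)-dH'+\kappa H'^2+\cdots
$$
with $\gamma,\kappa\in\Q$. The two relative tangent sequences and the Euler
sequence give
$$
\pi^*\ch(X)+\exp(2H'-H)
=\f^*\ch(Y)+\f^*\big(\ch(V)\exp(-2H')\big)\exp(H)-1 .
$$
Applying $\pi_*$ to the terms of degree two we obtain $0=\gamma+\kappa-d$.
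Next we evaluate the terms of degree three on $T$, where the classes of that
degree coming from $X$ or from $Y$ vanish. This gives
$$
-1=\frac{(2H'-H)^3}{6}=\kappa-\frac d2 .
$$
Therefore $\gamma=(d+2)/2$.

\medskip\noindent\emph{Step 2: every nonconstant morphism $\nu:\P^1\to Y$
has $H'$-degree at least one.}
Since $d\leq 2r+1$, the bundle $\nu^*V$ has a summand of positive degree.
This summand defines a lift $\P^1\to Z$ on which $T_\pi$ has positive
degree, hence a section $C$ of the ruled surface $\P^1\times_XZ$ with
$C^2>0$. Thus $C\equiv C_0+kf$, where $C_0$ is a minimal section and
$k\geq1$. As $H'$ is nef, $H'\cdot C\geq1$.

\medskip\noindent\emph{Step 3: $Y\cong\P^{d+1}$.}
By Step 2 the maps $\f_{|f}$ are birational onto rational curves of minimal
degree. They are free, so they belong to a single component $\cM$ of
$\mathrm{RatCurves}^n(Y)$, which is unsplit and dominating. Let
$p:\cU\to\cM$ be the universal family and $\ev:\cU\to Y$ the evaluation.
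Since $\f$ has connected fibers, the morphism $Z\to\cU$ induces a section of
the finite part of the Stein factorization of $\ev$. Hence $\ev$ has
connected fibers.

The general fiber $\cM_y$ of $\ev$ is then a manifold of dimension $d$. By
\cite{Ke} the tangent map $\cM_y\to\mathbf P(T_{Y,y})$ is a finite morphism.
The pull-back $L$ of the hyperplane class is the restriction of $K_p$, hence
of $p^*p_*\ev^*H'^2$, as in \eqref{eq:H}. By \cite[Prop.~1.3]{AC} and Step 1,
$$
c_1(\cM_y)=\big(p^*p_*\ev^*\ch_2(Y)\big)_{|\cM_y}+\frac d2L=(d+1)L .
$$
The Kobayashi--Ochiai theorem gives $(\cM_y,L)\cong(\P^d,\cO(1))$, so the
image of the tangent map is a linear space of dimension $d$. By
\cite[Thm.~1.1]{A}, a dense open subset of $Y$ is then a $\P^{d+1}$-bundle.
Its base is a point, because $Y$ has Picard number one.

\medskip
Finally, $H'$ is the hyperplane class by \eqref{eq:K}, and \eqref{eq:chern}
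becomes
$$
\Big(2-\frac{d}{r+1}\Big)\frac{d+1}{2}=1+\frac r2 .
$$
The solutions of this equation are $d=r$ and $d=r+1$.
\end{proof}

\section{The classification}\label{sec:main}

We can now determine the tags for every fiber $F$.

\begin{proposition}\label{prop:tags}
Let $Z$ be as in Setup \ref{setup2}. Up to automorphisms of $\cD$, one of
the following holds:
\begin{enumerate}
\item the tag of every fiber of $\pi$ is a multiple of $\omega_j^\vee$;
\item $(\cD,j,d)=(A_r,1,r+1)$ with $r\geq2$, and every tag is
$\omega_1^\vee+\omega_r^\vee$;
\item $(\cD,j,d)=(D_4,4,9)$, and every tag is
$\omega_4^\vee+\omega_3^\vee$.
\end{enumerate}
The triple $(\cD,j,d)$ determines which case occurs.
\end{proposition}

\begin{proof}
For $(\cD,j)=(A_r,1)$ the alternative is trivial if $r=1$, and it is
Proposition \ref{prop:proj} otherwise. Let $(\cD,j)=(C_n,1)$, $n\geq2$. The
root $\alpha_1$ and the highest root take different values on $\lambda$, so
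Proposition \ref{prop:proj} gives $d=r+1=i_F$. Thus
$\langle\omega_1,\lambda\rangle=1=\langle\omega_1,\omega_1^\vee\rangle$, and
$\lambda=\omega_1^\vee$.

Assume now that $F$ is not a projective space. Write
$\omega_j=\sum m_i\alpha_i$, where all the $m_i$ are positive. By
Propositions \ref{prop:tag} and \ref{prop:bound},
\begin{equation}\label{eq:sum}
\lambda_j\geq1,\qquad \sum_im_i\lambda_i=\frac{d}{i_F}<2 .
\end{equation}
In particular $m_j<2$. By the tables of \cite{B} the possibilities are, up
to isomorphism, the following:
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{|l|c|l|}
\hline
\cD&j&(m_1,m_2,\dots)\\\hline
A_n,\ n\geq3&2&\frac1{n+1}(n-1,\,2(n-1),\,2(n-2),\dots,4,\,2)\\
A_5&3&\frac12(1,2,3,2,1)\\
A_6&3&\frac17(4,8,12,9,6,3)\\
A_7&3&\frac18(5,10,15,12,9,6,3)\\
B_n,\ n\geq2&1&(1,\dots,1)\\
B_3&3&\frac12(1,2,3)\\
C_3&3&\frac12(2,4,3)\\
D_n,\ n\geq4&1&(1,\dots,1,\frac12,\frac12)\\
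D_n,\ n=5,6,7&n&\frac14(2,4,\dots,2(n-2),\,n-2,\,n)\\
E_6&1&\frac13(4,3,5,6,4,2)\\
E_7&7&\frac12(2,3,4,6,5,4,3)\\\hline
\end{array}
$$
Up to automorphisms fixing $j$, the solutions of \eqref{eq:sum} are
$\lambda=\omega_j^\vee$, and $\lambda=\omega_j^\vee+\omega_i^\vee$ in the
following cases:
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|c|}
\hline
(\cD,j,i)&(A_n,2,n)&(A_4,2,1)&(D_n,1,n)&(D_5,5,1)\\\hline
d/i_F&2n/(n+1)&9/5&3/2&7/4\\\hline
\end{array}
$$
For a given $(\cD,j)$ these solutions have different values of $d$. Hence
all the fibers of $\pi$ have the same tag, up to automorphisms fixing $j$.
If it is not $\omega_j^\vee$, then $\cD(i,j)\to\cD(j)$ has a section, by
Lemma \ref{lem:reduction}. Theorem \ref{thm:nest} leaves only $(D_4,1,4)$,
which is case (3) by triality.

For the last assertion, note that in case (1) the integer $d$ is a multiple
of $r$ for $(A_r,1)$, and of $6$ for $(D_4,4)$.
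\end{proof}

Homogeneity will be obtained by passing to the complete flag bundle, as in
\cite{OSW}. When $Z=\cP/P_J$, we denote by $\fs$ the bundle of Lie algebras
on $Z$ whose fiber at $z$ is the isotropy algebra of $z$ modulo its radical.

\begin{lemma}\label{lem:descent}
Let $Z=\cP/P_J$ be as in Setup \ref{setup}, with $G$ adjoint semisimple. If
$\fs$ is trivial on every fiber of $\pi$, then $Z$ is rational homogeneous.
\end{lemma}

\begin{proof}
By hypothesis $\fs\cong\pi^*\pi_*\fs$, as bundles of semisimple Lie algebras.
The manifold $\overline Z=\cP/B$ is the bundle of Borel subalgebras of
$\fs$. Hence $\overline Z=Z\times_X\overline X$, where $\overline X$ is the
bundle of Borel subalgebras of $\pi_*\fs$. In particular
$\overline Z\to\overline X$ is a $\P^1$-bundle whose fibers are not
contracted in $Y$.

The minimal parabolic subgroups containing $B$ give $\rk G$ further
$\P^1$-bundle structures on $\overline Z$, whose fibers are independent and
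contracted in $Y$. Since $\overline Z$ has Picard number $\rk G+1$, it is a
complete flag manifold by Theorem \ref{thm:FT}, and $Z$ is the target of one
of its contractions.
\end{proof}

Before stating the main theorem we describe the bundles that occur in it.

\begin{example}\label{ex:list}
Let $i$ be an end node of a connected Dynkin diagram $\cD$ of rank at least
two, and let $j$ be its neighbour. Then $\pi:\cD(i,j)\to\cD(j)$ is a
$\P^1$-bundle. If $\f$ is the projection onto $\cD(i)$, then $\cD(i,j)$ is
the projectivization of the rank two bundle $\pi_*\f^*\cO(1)$. Up to
automorphisms of $\cD$, the pairs $(i,j)$ and the fibers of $\f$ are:
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{|l|lll|}
\hline
A_n,\ n\geq2&(1,2):\ \P^{n-1}&&\\
B_n,\ n\geq2&(1,2):\ Q^{2n-3}&(n,n-1):\ \P^{n-1}&\\
C_n,\ n\geq3&(1,2):\ \P^{2n-3}&(n,n-1):\ \P^{n-1}&\\
D_4&(1,2):\ Q^{4}&&\\
D_n,\ n\geq5&(1,2):\ Q^{2n-4}&(n,n-2):\ A_{n-1}(2)&\\
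E_6&(1,3):\ D_5(5)&(2,4):\ A_5(3)&\\
E_7&(1,3):\ D_6(6)&(2,4):\ A_6(3)&(7,6):\ E_6(1)\\
E_8&(1,3):\ D_7(7)&(2,4):\ A_7(3)&(8,7):\ E_7(7)\\
F_4&(1,2):\ C_3(3)&(4,3):\ Q^6&\\
G_2&(1,2):\ \P^1&(2,1):\ \P^1&\\\hline
\end{array}
$$
The five entries of rank two form the list of \cite[Thm.~6.5]{MOS1}. The
family of lines in $\cD(i)$ parametrized by $\cD(j)$ is not complete when
$\alpha_i$ is a short root (cf.\ \cite{LM}).
\end{example}

By a \emph{second structure} on a $\P^1$-bundle $\pi:Z\to X$ we mean a
fibration $\f:Z\to Y$, with $0<\dim Y<\dim Z$, that does not contract the
fibers of $\pi$.

\begin{theorem}\label{thm:main}
Let $X$ be a manifold of Picard number one, and let $\pi:Z\to X$ be a
nontrivial $\P^1$-bundle. The following conditions are equivalent:
\begin{enumerate}
\item $Z$ has a second structure of reductive bundle, with arbitrary fiber;
\item $Z$ has a second structure of rational homogeneous bundle;
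\item $\pi$ is one of the bundles $\cD(i,j)\to\cD(j)$ of Example
\ref{ex:list}.
\end{enumerate}
\end{theorem}

\begin{proof}
The target $Y$ of a second structure has Picard number one and is uniruled,
so it is Fano and simply connected. Thus (2) implies (1). Under (1), Lemma
\ref{lem:product} gives $\dim Y\geq2$, and (2) follows from Proposition
\ref{prop:tag}. Clearly (3) implies (2).

Assume (2), and write $Z=\cP/P$ with $G$ adjoint of the least possible
dimension. We are in Setup \ref{setup2}. By Lemma \ref{lem:reduction} and
the minimality of $G$, cases (2) and (3) of Proposition \ref{prop:tags} do
not occur. Every tag therefore vanishes on the roots of the Levi factor of
$P$, that is, $\fs$ is trivial on the fibers of $\pi$.

By Lemma \ref{lem:descent}, $Z$ is rational homogeneous. So $\pi$ has the
form $\cD(i,j)\to\cD(j)$, for a new diagram $\cD$ each of whose components
contains $i$ or $j$. This diagram is connected, because $\pi$ is nontrivial.
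Since the fibers of $\pi$ are curves, $i$ is an isolated node of
$\cD\setminus\{j\}$, which gives (3).
\end{proof}

The next example shows that reductivity cannot be dropped from (1).

\begin{example}\label{ex:F4}
Let $X$ be the variety of all the lines in $Y=F_4(4)$, which is smooth since
they are free, and let $Z$ be the universal family. The evaluation
$\f:Z\to Y$ is equivariant, so it is a fiber bundle with parabolic structure
group. Its fiber is a smooth hyperplane section of the spinor variety
$D_5(5)$ (see \cite[Sect.~6]{LM}). This fiber has Picard number one, hence
so does $X$. It has dimension $9$ and index $7$, so it is not rational
homogeneous, and neither is $Z$.
\end{example}

\begin{remark}\label{rem:open}
We do not know whether Examples \ref{ex:list} and \ref{ex:F4} exhaust the
nontrivial $\P^1$-bundles over manifolds of Picard number one that have a
second smooth fibration. For complete families this would follow from
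\cite[Thm.~35.2]{JL}. Our method needs $\f$ to be locally trivial, with
reductive structure group.
\end{remark}

\section{Applications to manifolds of higher Picard number}\label{sec:app}

We now apply the previous results to one extremal ray at a time. The outcome
requires no hypothesis on the Picard number or on the canonical class.

\begin{theorem}\label{thm:amalgam}
Let $Z$ be a manifold, $\pi:Z\to X$ a $\P^1$-bundle, and $\f:Z\to Y$ a
rational homogeneous bundle. Then there is a rational homogeneous bundle
$Z\to M$ that factors through both $\pi$ and $\f$. Its fibers are the classes
of points connected by chains of fibers of $\pi$ and $\f$.
\end{theorem}

\begin{proof}
If $\f$ contracts the fibers of $\pi$, we take $M=Y$. Otherwise we take
$Y\to M$ as in Theorem \ref{thm:quot}, and we must show that the fibers of
$Z\to M$ are rational homogeneous. Restricting to one of them, we may assume
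that we are in Setup \ref{setup}. Write $Z=\cP/P_J$, with $G$ adjoint
semisimple of the least possible dimension. Then every component of its
diagram $\cD$ meets $J$. By Lemma \ref{lem:descent} it suffices to prove
that $\fs$ is trivial on the fibers of $\pi$.

For $j\in J$, let $\cD_j$ be the component of $\cD\setminus(J\setminus\{j\})$
containing $j$, and let $G_j$ be its adjoint group. The projection
$$
\f_j:Z\longrightarrow Y_j:=\cP/P_{J\setminus\{j\}}
$$
has fiber $\cD_j(j)$, and is associated with a principal $G_j$-bundle
$\cP_j$. The simple summands of $\fs$ correspond to the components of
$\cD\setminus J$, and each of these is a component of some
$\cD_j\setminus\{j\}$. It is therefore enough to show that, for every $j$,
the fibers of $\pi$ have tags proportional to $\omega_j^\vee$ with respect
to $\cP_j$.

Theorem \ref{thm:quot}, applied to $\pi$ and $\f_j$, gives a smooth morphism
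$Z\to M_j$ whose fibers have Picard number two. On each of them either Lemma
\ref{lem:product} or Proposition \ref{prop:tags} applies. Since
$K_{\f_j}\cdot f$ is constant, we are in the same case on all of them. So,
if our claim fails, the hypotheses of Lemma \ref{lem:reduction} hold on the
whole of $Z$. Then $\cP_j$ reduces to a proper simple adjoint subgroup
$G'\subset G_j$ that is transitive on $\cD_j(j)$. Note that $G_j/G'$ is
affine.

Suppose that $\cD_j$ is a component of $\cD$. Then $G=G_j\times G''$, and
$\cP_j$ is a pull-back from $Y$. As $G_j/G'$ is affine, the reduction is
constant on the fibers of $Y_j\to Y$. Hence $\cP$ reduces to $G'\times G''$,
contradicting the minimality of $G$.

Otherwise some node $k\in J\setminus\{j\}$ is adjacent to $\cD_j$. Embed
$G_j/G'$ equivariantly in a $G_j$-module, and restrict the reduction to a
fiber $G/P_{J\setminus\{j\}}$ of $Y_j\to Y$. Since $G_j/G'$ has no fixed
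points, we get a nonzero section of the homogeneous vector bundle defined by
some nontrivial irreducible $G_j$-module $U$. By the Borel--Weil theorem,
the highest weight $\mu$ of $U^\vee$ is dominant for $G$. But $G_j$ is simple
adjoint, so $\mu$ is a combination, with positive coefficients, of all the
simple roots of $\cD_j$. Thus $\langle\mu,\alpha_k^\vee\rangle<0$, a
contradiction.
\end{proof}

As a first consequence we obtain \cite[Thm.~1.1]{OSW} without completeness.
In this form it characterizes all the rational homogeneous manifolds of
Picard number one, including those attached to short roots.

\begin{corollary}\label{cor:families}
Let $Z$ be as in Setup \ref{setup}, and assume that the family is effective.
Then there is a node $i$ of a connected Dynkin diagram $\cD$, with set of
neighbours $N$, such that $\pi$ and $\f$ are the projections
$$
\cD(N)\longleftarrow\cD(N\cup\{i\})\longrightarrow\cD(i).
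$$
In particular, a manifold of Picard number one is rational homogeneous if
and only if it carries a proper effective family of rational curves whose
evaluation is a reductive bundle.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:tag} and Theorem \ref{thm:amalgam} we have
$Z=\cD(J)$, $Y=\cD(i)$ and $X=\cD(J\setminus\{i\})$, where every component
of $\cD$ meets $J$. Since the fibers of $\pi$ are curves, $N\subset J$. The
class $H$ corresponds to the weight $2\omega_i-\alpha_i$, which is a positive
combination of the $\omega_k$, $k\in N$. It is ample on $X$ if and only if
$J=N\cup\{i\}$. This proves the statement and its converse.
\end{proof}

The second consequence extends the main theorem of \cite{OSWW}.

\begin{corollary}\label{cor:fano}
Let $Z$ be a Fano manifold. Assume that one of its elementary contractions
is a rational homogeneous bundle, and that all the others are
$\P^1$-bundles. Then $Z$ is rational homogeneous.
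\end{corollary}

\begin{proof}
Applying Theorem \ref{thm:amalgam} to the $\P^1$-bundles one after another,
we obtain a rational homogeneous bundle $Z\to M$ that contracts every
extremal ray. Hence $M$ is a point.
\end{proof}

\begin{remark}
In Theorem \ref{thm:amalgam} and Corollary \ref{cor:fano}, $\P^1$ cannot be
replaced by $\P^2$. The projectivization of an Ottaviani bundle on $Q^5$ has
two $\P^2$-bundle structures and is not homogeneous (cf.\ \cite{Ka1}).
\end{remark}

\end{document}
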